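# Genealogical trees in populations with arbitrary geography

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a large randomly mating population, about 80% of a remote generation are ancestors of the present one, and their weights in genealogical trees follow a law found by Derrida, Manrubia and Zanette. We remove the hypothesis of random mating. Parents are chosen independently with arbitrary probabilities, provided everybody has two children on average. We prove that every individual is an ancestor with probability at least $0.7968\ldots$, whatever the geography, the generation and the population size $N$. More generally, the random mating law is extremal for the joint generating function of all the weights. The deviation from this law is of the exact order of the inverse neighbourhood size, uniformly in time, and we calculate the first correction to the 80% in homogeneous habitats. For large neighbourhoods the same law, modulated by a local envelope, describes the tree of a typical individual at all but $O(\log N)$ generations, however slow the migration.

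---

For most of history, people married close to home. Thirty generations back, a genealogical tree has about $10^9$ places to fill, and they were not filled by lots drawn over the whole Earth. Many were taken, again and again, by the inhabitants of a few neighbouring valleys. Over such a period a family meets its own cousins many times, and a continent has no time to mix. One might therefore expect the statistics of ancestors to depend on every detail of the map.

These statistics are well understood when there is no map. For random mating, Derrida, Manrubia and Zanette [1,2] found that a fraction $1-S\simeq0.7968$ of a remote generation belongs to every tree, where $S<1$ solves $S=e^{2S-2}$. Treating the weights of siblings as independent, they also obtained the stationary distribution $P(w)$ of the rescaled number of repetitions. The constant $S$ occurs in the rigorous work of Kämmerle [3] and of Chang [4], who showed that after about $1.77\log_2N$ generations everybody is an ancestor of all or of none. Matsen and Evans [5] justified the branching approximation while families are still small. Coron and Le Jan [6] proved the analogous limit law for the Moran model.

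Less is known with geography. Rohde, Olson and Chang [7] obtained the times to common ancestry on a fixed graph of large, randomly mating islands. Barton and Etheridge [8] found that subdivision does not greatly slow the convergence of the weights. Kelleher *et al.* [9] approximated the spread of ancestors by a travelling wave. To our knowledge, no bound on the fraction of ancestors or on the law of their weights has been given for general geography. We show here that both can be controlled with no assumption of dimension, symmetry or mixing.

In our model every generation has $N$ individuals, and generation $n$ lived $n$ steps before the present. Each individual $j$ of generation $n-1$ carries two *links*, one for each parent. A link $e$, whose owner we call $j(e)$, ends at individual $i$ of generation $n$ with probability $k_{ei}$, and we then write $e\to i$. All links are independent. If $e,e'$ are the links of $j$, we put $K_n(j,i)=(k_{ei}+k_{e'i})/2$. Our only assumption is neutrality: everybody has two children on average, counted with multiplicity, so that

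$$\sum_jK_n(j,i)=1. \tag{1}$$

The matrices $K_n$ are thus doubly stochastic. They may describe lattices, islands, castes or two sexes that disperse differently, and they may change at every generation. Random mating is $K_n=1/N$. Monogamy, as in [1], is included by taking couples as the units, with one link for each spouse.

If $i$ appears $r$ times at generation $n$ in the tree of a present individual $x$, we set $\mu_i^x(n)=r/2^n$. The weight of $i$ in the whole population is $w_i(n)=\sum_x\mu_i^x(n)$, which is positive exactly when $i$ has living descendants. It obeys

$$w_i(n)=\frac12\sum_{e\to i}w_{j(e)}(n-1),\qquad w_i(0)=1, \tag{2}$$

so that $\langle w_i(n)\rangle=1$. The $\mu^x_i$ obey the same recursion, with $\mu^x_i(0)=\delta_{ix}$.

We shall compare these weights with the solution of the renormalization equation of [1], in which we reverse the sign of $\lambda$:

$$g_n(\lambda)=e^{2g_{n-1}(\lambda/2)-2},\qquad g_0(\lambda)=e^{-\lambda}. \tag{3}$$

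It is standard [10] that $g_n(\lambda)=\langle e^{-\lambda W_n}\rangle$, where $2^nW_n$ is a branching process with Poisson offspring of mean 2. Moreover $\langle W_n\rangle=1$, $\langle W_n^2\rangle\le2$, and $g_n$ increases to a limit $g$ with $g(\infty)=S$. This $g$ is the generating function of $P(w)$.

Geography will enter through

$$\epsilon_i(n)=\sum_jK_n(j,i)^2,\qquad \epsilon=\sup_{i,n}\epsilon_i(n),\qquad \kappa=\sup_{i,j,n}K_n(j,i). \tag{4}$$

One has $1/N\le\epsilon_i(n)\le\kappa$. If everybody has $M$ equally likely potential children, then $\epsilon=\kappa=1/M$.

Our first result is that for every geography, every $N$ and $n$, and all $\lambda_i\ge0$,

$$\Big\langle \exp\Big[-\sum_i\lambda_iw_i(n)\Big]\Big\rangle\le\prod_i g_n(\lambda_i). \tag{5}$$

Letting $\lambda_i\to\infty$ on a set $A$, with $\lambda_i=0$ elsewhere, gives

$$\mathrm{Prob}(\text{nobody in }A\text{ has living descendants})\le S^{|A|}. \tag{6}$$

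In particular, *every individual is an ancestor with probability at least $1-S=0.7968\ldots$* The constant cannot be improved, since random mating approaches it. If $L$ counts the members of $A$ without descendants, expanding in powers of $z-1$ gives $\langle z^L\rangle\le[1+(z-1)S]^{|A|}$ for $z\ge1$. The Chernoff bound for a binomial variable therefore applies, and $L/|A|$ exceeds $S+\eta$ with probability at most $e^{-2\eta^2|A|}$.

Our second result measures the gap $d_i(n,\lambda)=g_n(\lambda)-\langle e^{-\lambda w_i(n)}\rangle$. For all $i$, $n$ and $0\le\lambda\le\infty$,

$$0\le d_i(n,\lambda)\le12\,\epsilon. \tag{7}$$

Conversely, suppose that all $K_n(j,i)\le1/2$, which is automatic when there are two sexes. Define $\lambda_0$ by $g(\lambda_0/2)=1/4$. Then for $n\ge1$ and $\lambda\ge\lambda_0$,

$$d_i(n,\lambda)\ge\epsilon_i(n)/100. \tag{8}$$

The law is also visible in a single realization of the pedigree, since for any probability vector $c$

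$$\Big\langle\Big[\sum_ic_ie^{-\lambda w_i(n)}-g_n(\lambda)\Big]^2\Big\rangle\le\sum_ic_i^2+24\,\epsilon. \tag{9}$$

When $K$ does not depend on time, $\epsilon$ may be replaced by $\bar\epsilon=N^{-1}\sum_i\epsilon_i$ in the average of (7) over $i$, and in (9) with $c_i=1/N$. This identifies the universality class. *Along any sequence of time-independent geographies with $K\le1/2$, and with $n\to\infty$ at any speed, the histogram of the weights converges in probability to $P(w)$ if and only if $\bar\epsilon\to0$.*

Our third result is the first correction. Suppose that the habitat is a finite abelian group, such as a torus of any dimension, and that all links have the same law of displacement. Let $R_s$ be the probability that two independent walks of $s$ such steps, started together, end at the same point. Then, as $\kappa\to0$, uniformly over these habitats,

$$\lim_{n\to\infty}\mathrm{Prob}\big(w_i(n)>0\big)=1-S+S(1-S)\sum_{s\ge1}(2S)^{2s-2}R_s+o(\kappa). \tag{10}$$

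Since $R_s\le R_1=\epsilon$, the excess for a large neighbourhood of size $M$ always lies between $0.161/M$ and $0.194/M$.

Our last results concern the tree of one individual $x$. Until migration has mixed the population, this tree is concentrated near $x$, and its weights must be rescaled locally. The natural scale is the envelope

$$\rho_i^x(n)=\sum_j\mu_j^x(n-1)K_n(j,i),$$

the mean weight of the potential children of $i$. It satisfies $\sum_i\rho^x_i=1$. For random mating $\rho_i^x=1/N$, so $\mu_i^x/\rho_i^x$ is precisely the variable $rN/2^n$ of [1]. We shall prove that for every geography and every $x$ there are numbers $\delta^x_n\ge0$ with

$$\Big\langle\sum_i\big|\mu_i^x(n)-\rho_i^x(n)\,w_i(n)\big|\Big\rangle\le\delta_n^x+\sqrt{10\kappa},\qquad\sum_{n\ge1}(\delta^x_n)^2\le88\ln N. \tag{11}$$

If $\bar\delta_n$ is the average of $\delta_n^x$ over $x$, we also have

$$\frac1N\sum_x\Big\langle\Big|\sum_i\rho_i^x\,e^{-\lambda\mu_i^x/\rho_i^x}-g_n(\lambda)\Big|\Big\rangle\le\lambda\big(\bar\delta_n+\sqrt{10\kappa}\big)+18\sqrt\kappa, \tag{12}$$

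where terms with $\rho_i^x=0$ are omitted. In the whole past, at most $88\eta^{-2}\ln N$ generations have $\bar\delta_n>\eta$. Apart from these, for small $\kappa$ and $\eta$ and large $n$, the rescaled repetitions in a typical tree follow $P(w)$. The order $\ln N$ is optimal, because it is the length of the transient for random mating.

Once migration has mixed the population, all trees agree. Suppose that every product of $\tau$ consecutive matrices $K_n$ at least halves the Euclidean norm of vectors of zero sum. Then for $n\ge\tau\lceil15\ln N\rceil$ and every $i$,

$$\sum_x\big\langle(N\mu_i^x-w_i)^2\big\rangle\le N^{-5},\qquad \mathrm{Prob}(i\text{ is in every tree})\ge1-S-\frac CN, \tag{13}$$

with $C$ an absolute constant.

We begin the derivations with (5). It rests on the following inequality, valid for independent variables $U,V\ge0$ taking finitely many values:

$$\langle g_n(U+V)\rangle\le\exp\big[\langle g_n(U)\rangle+\langle g_n(V)\rangle-2\big]. \tag{14}$$

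For fixed $b\ge0$, the function $s\mapsto g_n(g_n^{-1}(s)+b)$ has derivative $g_n'(y+b)/g_n'(y)$ at $y=g_n^{-1}(s)$. This ratio is nondecreasing in $y$, because $-g_n'(y)=\langle W_ne^{-yW_n}\rangle$ is log-convex. As $y$ decreases with $s$, the function is concave. (This fact is familiar in the theory of Archimedean copulas [11].)

Define $u,v,z$ by $g_n(u)=\langle g_n(U)\rangle$, $g_n(v)=\langle g_n(V)\rangle$ and $2g_n(z)=g_n(u)+g_n(v)$. Since $g_n$ is convex and decreasing, $2z\le u+v$. Jensen's inequality, applied first to $U$ and then to $V$, now gives

$$\langle g_n(U+V)\rangle\le g_n(u+v)\le g_n(2z)\le g_{n+1}(2z)=e^{2g_n(z)-2},$$

which is (14).

For $n=0$, (5) is an equality. Assume it for $n-1$, and let $U_j,V_j$ be the values of $\lambda_i/2$ at the two parents of $j$. By (2),

$$\sum_i\lambda_iw_i(n)=\sum_j(U_j+V_j)\,w_j(n-1).$$

The $U_j,V_j$ are independent of one another and of $w(n-1)$. Averaging first over $w(n-1)$ and then using (14), we bound the left side of (5) by

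$$\prod_j\langle g_{n-1}(U_j+V_j)\rangle\le\exp\Big\{\sum_i\sum_ek_{ei}\big[g_{n-1}(\lambda_i/2)-1\big]\Big\}.$$

By (1), $\sum_ek_{ei}=2$, so the right side is $\prod_ig_n(\lambda_i)$. This proves (5). Expanding it to second order in a single $\lambda_i$ gives $\langle w_i^2\rangle\le2$.

The special case (6) is in the spirit of Moran's exponential bounds on fixation probabilities [12], and of Maruyama's invariance of these probabilities under conservative migration [13]. Here geography does change the answer, but only in one direction.

To obtain (7) we need a bound in the other direction. Let $\langle\cdot\rangle'$ denote the average over the links from generation $n-1$ to generation $n$ only. With $y_j=1-e^{-\lambda w_j(n-1)/2}$,

$$F_i\equiv\langle e^{-\lambda w_i(n)}\rangle'=\prod_e\big(1-k_{ei}y_{j(e)}\big).$$

For numbers $t_e\in[0,1]$ one has $0\le\prod e^{-t_e}-\prod(1-t_e)\le\frac12\sum t_e^2$. Hence

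$$0\le\exp\Big[-2\sum_jK_n(j,i)y_j\Big]-F_i\le2\sum_jK_n(j,i)^2y_j^2. \tag{15}$$

We average (15), apply Jensen's inequality to the exponential, and use

$$\langle y_j\rangle=1-g_{n-1}(\lambda/2)+d_j(n-1,\lambda/2),\qquad\langle y_j^2\rangle\le\min(1,\lambda^2/2).$$

No information on the correlations between siblings is needed, and we find

$$d_i(n,\lambda)\le2g_n(\lambda)\sum_jK_n(j,i)\,d_j(n-1,\lambda/2)+\epsilon_i(n)\min(2,\lambda^2). \tag{16}$$

Next, $g_n(\lambda)\le\exp(e^{-\lambda}-1)\le(1+e^{-2\lambda})/2$. The second inequality is $e^{-y}\le1-y+y^2/2$ at $y=1-e^{-\lambda}$, and the first follows from it and (3) by induction. In particular $g_n(\lambda)<5/12$ when $\lambda^2\ge6$.

Starting from $d_i(0,\lambda)=0$, (16) now propagates the bound $d_i\le\epsilon\min(12,2\lambda^2)$. For $\lambda^2\le6$ its right side is at most $\epsilon(\lambda^2+\lambda^2)$, and for $\lambda^2\ge6$ it is at most $\epsilon(10+2)$. This proves (7), the case $\lambda=\infty$ being a limit. Since the rows of $K$ sum to one, the average of (16) over $i$ gives the version with $\bar\epsilon$.

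For (9), let $G=\sum_ic_ie^{-\lambda w_i}$. Applying (5) to pairs gives $\langle G^2\rangle\le\sum_ic_i^2+g_n^2$, while $\langle G\rangle=g_n-\sum_ic_id_i$. Thus $\langle(G-g_n)^2\rangle\le\sum_ic_i^2+2\sum_ic_id_i$, as required.

For (8), fix the links from generation $n-1$, apply (5) to $w(n-1)$, and then average over these links. Put $y=1-g_{n-1}(\lambda/2)\in[3/4,1]$. Suppose that the links of $j$ reach $i$ with probabilities $k,k'$, and let $s=k+k'\le1$. The factor contributed by $j$ is at most

$$1-y(s-kk')\le1-ys+\frac{ys^2}4\le e^{-ys}-s^2\Big(\frac{y^2}2-\frac{y^3}6-\frac y4\Big)\le e^{-ys-3s^2/128}.$$

The sums of $s$ and $s^2$ over $j$ are $2$ and $4\epsilon_i$. Therefore $\langle e^{-\lambda w_i}\rangle\le g_n(\lambda)e^{-3\epsilon_i/32}$, and (8) follows from $g_n\ge e^{-2}$ and $\epsilon_i\le1$.

We turn to the correction (10), for which we follow the set $D_t$ of descendants of $i$ after $t$ generations. Write $a=1-S$ and $m=2S<1$, and let $q(A)$ be the probability that the descendants of a set $A$ eventually die out. For any $T$,

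$$S-q(\{i\})=\sum_{t=0}^{T-1}\big\langle S^{|D_t|}-S^{|D_{t+1}|}\big\rangle+\big\langle S^{|D_T|}-q(D_T)\big\rangle. \tag{17}$$

For a set $A$ put $p_j=\sum_{u\in A}K(j,u)$, so that $p_j\le\kappa|A|$ and $\sum_jp_j=|A|$.

At generation $n$, the probability that $A$ has no living descendants is the average of $\prod(1-p_j)^2$, the product running over the $j$ with $w_j(n-1)>0$. Suppose $\kappa|A|\le1/2$, so that $\ln(1-p_j)\ge-p_j-p_j^2$. Jensen's inequality and (7) give, as $n\to\infty$,

$$q(A)\ge\exp\big[-2(a+12\kappa)|A|-2\kappa|A|^2\big].$$

With $e^{-2a}=S$ and (6), this yields

$$0\le S^{|A|}-q(A)\le26\,\kappa|A|^2S^{|A|}. \tag{18}$$

The upper bound holds trivially when $\kappa|A|>1/2$.

Given $D_t=A$, the individuals $j$ join $D_{t+1}$ independently with probabilities $2p_j-p_j^2$. Since $\ln[1-a(2p-p^2)]=-2ap-a(1-m)p^2+O(p^3)$,

$$\big\langle S^{|D_t|}-S^{|D_{t+1}|}\,\big|\,D_t=A\big\rangle=a(1-m)\,S^{|A|}\sum_jp_j^2+O(\kappa^2|A|^4). \tag{19}$$

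The expansion is used when $\kappa|A|^2\le1$, and (19) is trivial otherwise. The moments of $|D_t|$ are bounded in terms of $t$ alone, because $|D_{t+1}|$ is a sum of conditionally independent indicators of total mean at most $2|D_t|$.

Replacing these indicators by Poisson variables of means $2p_j$ costs $O(\sum_jp_j^2)=O(\kappa|A|^2)$ in total variation. Up to time $T$, therefore, $D_t$ can be coupled to a branching random walk with Poisson offspring of mean 2, with failure probability $O_T(\kappa)$. The main term of (19) and the right side of (18) are $O(\kappa)$ uniformly in $A$. They may thus be averaged over this walk, with an error $O_T(\kappa^2)$.

Because $S^{k-1}2^ke^{-2}/k!=m^ke^{-m}/k!$, the factor $S^{|D_t|-1}$ changes the mean offspring of the walk from 2 to $m$. With mean $m$, generation $t$ contains on average $m^{t+s}$ ordered pairs $(u,v)$ whose last common ancestor lived $s$ generations earlier, where $s=0$ means $u=v$. Each pair contributes on average $R_{s+1}$ to $\sum_jp_j^2$. Hence (17) equals

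$$Sa(1-m)\sum_{t=0}^{T-1}\sum_{s=0}^tm^{t+s}R_{s+1}+O(\kappa m^T)+O_T(\kappa^2).$$

Extending the sum to all $t$ costs $O(\kappa m^T)$ and turns the first term into $Sa\sum_{s\ge0}m^{2s}R_{s+1}$. Letting $\kappa\to0$ and then $T\to\infty$ proves (10).

A solvable case shows how accurate (10) can be. On a long ring, let both parents of $j$ be drawn uniformly from $\{j,j+1\}$. This is compact directed percolation [14]. The set $D_t$ is an interval, which grows by one with probability $9/16$ and shrinks by one with probability $1/16$. It survives with probability $8/9$, an excess of $0.0921$ over $1-S$. With $R_s=\binom{2s}{s}4^{-s}$, the correction in (10) is $0.0926$, although $M$ is only 2.

The results on single trees require a moment estimate. Let $c$ be a probability vector on generation $n$, with entries at most $\gamma$. We claim that for every $x$ and $\theta\ge0$,

$$\big\langle(c\cdot\mu^x)\,(c\cdot w-\theta)^2\big\rangle\le\big[(1-\theta)^2+10\gamma\big]\,\langle c\cdot\mu^x\rangle. \tag{20}$$

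To see this, give the individuals of generation $n$ the values $f=c$, and give every later individual the mean of the values of its two parents. This is the duality between smoothing and potlatch processes [15]. At the present generation, $f_x=c\cdot\mu^x$ and $\sum_jf_j=c\cdot w$.

Consider one step $f\to f'$ at fixed $f$. The $f_j'$ are independent and lie in $[0,1]$, with means $(Kf)_j$ and variances which we call $\sigma_j^2$. Now $\sigma_j^2$ is a quarter of the sum of the variances of the two parental values. Convexity of the square, applied to their two means, then gives

$$\langle f_j'^2\rangle+\sigma_j^2\le\sum_iK(j,i)f_i^2. \tag{21}$$

Let $\nu$ and $\nu'$ be the deterministic vectors $\langle\mu^x\rangle$ at the generations of $f$ and $f'$, so that $\nu=\nu'K$. Define

$$X=\sum\nu_jf_j,\quad Y=\sum f_j,\quad Q=\sum f_j^2,\quad\tilde Q=\sum\nu_jf_j^2,$$

and put $\alpha=\sum\sigma_j^2$, $\beta=\sum\nu_j'\sigma_j^2$. Then $X$ and $Y$ are conserved on average, and (21) gives $\langle Q'\rangle\le Q-\alpha$ and $\langle\tilde Q'\rangle\le\tilde Q-\beta$. The third central moment of $f_j'$ is at most $\sigma_j^2$, and $\mathrm{Cov}(f_j',f_j'^2)\le2\sigma_j^2$. By independence,

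$$\begin{aligned}
\langle X'(Y'-\theta)^2\rangle&\le X(Y-\theta)^2+X\alpha+2Y\beta+\beta,\\
\langle X'Q'\rangle&\le XQ-X\alpha+2\beta,\\
\langle Y'\tilde Q'\rangle&\le Y\tilde Q-Y\beta+2\beta.
\end{aligned}$$

Thus $X(Y-\theta)^2+XQ+2Y\tilde Q+7\tilde Q$ does not increase on average. Initially $X=\langle c\cdot\mu^x\rangle$, $Y=1$, $Q\le\gamma$ and $\tilde Q\le\gamma X$, which proves (20).

We now derive (11), dropping the index $x$. As in the theory of hydrodynamic limits [16], local equilibrium is forced by a finite supply of entropy. Let

$$H_n=\sum_i\mu_i(n)\ln\frac{\mu_i(n)}{w_i(n)}.$$

Then $H_0=0$, and $H_n\ge-\ln N$ by Jensen's inequality. Assign to each link the masses $\mu_e=\mu_{j(e)}(n-1)/2$ and $w_e=w_{j(e)}(n-1)/2$. Then $H_{n-1}-H_n=\sum_ih_i$, where $h_i/\mu_i$ is the relative entropy of $(\mu_e/\mu_i)_{e\to i}$ with respect to $(w_e/w_i)_{e\to i}$. Pinsker's inequality gives

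$$T_i\equiv\sum_{e\to i}\Big|\mu_e-w_e\frac{\mu_i}{w_i}\Big|\le\sqrt{2\mu_ih_i},$$

with $h_i=T_i=0$ when $\mu_i=0$.

This compares actual siblings, whereas the envelope $\rho_i=\sum_ek_{ei}\mu_e$ involves all potential ones. To pass from the former to the latter, put $v_i=\sum_ek_{ei}w_e$ and $B_{ee'}=\mu_ew_{e'}-w_e\mu_{e'}$. Then

$$\mu_iv_i-w_i\rho_i=\sum_{e\to i}\sum_{e'}k_{e'i}B_{ee'}.$$

Since $B_{ee}=0$ and distinct links are independent,

$$\langle|\mu_iv_i-w_i\rho_i|\rangle'\le\sum_{e,e'}k_{ei}k_{e'i}|B_{ee'}|=\Big\langle\sum_{e,e'\to i}|B_{ee'}|\Big\rangle'\le2\langle w_iT_i\rangle'.$$

The last step uses the fact that $B_{ee'}$ is unchanged when every $\mu_e$ is replaced by $\mu_e-w_e\mu_i/w_i$.

Equation (20), with $c$ concentrated at $i$ and $\theta=0$, gives $\sum_i\langle\mu_iw_i^2\rangle\le11$. By the Cauchy–Schwarz inequality,

$$\sum_i\langle|\mu_iv_i-w_i\rho_i|\rangle\le\sqrt{88\,\langle H_{n-1}-H_n\rangle}\equiv\delta_n. \tag{22}$$

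We also apply (20) at generation $n-1$, with $c=K_n(\cdot,i)$ and $\theta=1$. Since $\langle\mu_i\rangle'=\rho_i$,

$$\sum_i\langle\mu_i|v_i-1|\rangle=\sum_i\langle\rho_i|v_i-1|\rangle\le\sqrt{10\kappa}. \tag{23}$$

Adding (22) and (23) proves (11), because the sum of the $\delta_n^2$ telescopes.

For (12), note that replacing $\mu_i^x/\rho_i^x$ by $w_i$ changes the inner sum by at most $\lambda\sum_i|\mu^x_i-\rho^x_iw_i|$. It remains to show that, for $0\le\lambda\le\infty$,

$$\frac1N\sum_x\Big\langle\Big|\sum_i\rho_i^xe^{-\lambda w_i}-g_n(\lambda)\Big|\Big\rangle\le18\sqrt\kappa. \tag{24}$$

Under $\langle\cdot\rangle'$ the variables $e^{-\lambda w_i}$ are negatively correlated, since $1-(k+k')y\le(1-ky)(1-k'y)$. The sum in (24) therefore has conditional mean $\sum_i\rho_i^xF_i$ and conditional variance at most $\sum_i(\rho_i^x)^2$. Now $\sum_x(\rho_i^x)^2$ is the final value of $Q$ for $c=K_n(\cdot,i)$, so its average is at most $\kappa$. The fluctuations thus contribute at most $\sqrt\kappa$ to (24).

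Since $\sum_x\rho_i^x=v_i$, the conditional mean contributes at most $N^{-1}\sum_i\langle v_i|F_i-g_n|\rangle$. Here $\langle v_i^2\rangle\le2$, while (15) and (9) give

$$\langle(F_i-g_n)^2\rangle^{1/2}\le2\kappa+2\sqrt{25\kappa}\le12\sqrt\kappa.$$

As $1+12\sqrt2<18$, (24) and (12) follow.

These estimates also give the share of the envelope that is absent from the tree, namely the sum of $\rho_i$ over the $i$ with $\mu_i=0$. It is at least the sum in (24) at $\lambda=\infty$, and at most the sum in (12) at any finite $\lambda$. For a typical $x$ it therefore tends to $S$ when $\kappa\to0$, $\bar\delta_n\to0$ and $n\to\infty$.

Finally we prove (13). Start the averaging process from any vector $f$ of zero sum, for which (21) remains valid. After $\tau$ steps we obtain a vector $f^*$. It is the image of $f$ under the product of the $K_n$, plus $\tau$ orthogonal noise terms, each multiplied by some of the $K_n$. These matrices do not increase Euclidean norms, and by (21) the mean squared norms of the noises add up to at most $\|f\|^2-\langle\|f^*\|^2\rangle$. Hence

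$$\langle\|f^*\|^2\rangle\le\tfrac14\|f\|^2+\|f\|^2-\langle\|f^*\|^2\rangle,\qquad\text{that is,}\qquad\langle\|f^*\|^2\rangle\le\tfrac58\|f\|^2.$$

The averaging preserves constant vectors. The mean squared distance of $f$ from the constants thus shrinks by $5/8$ in each block of $\tau$ steps, and by (21) it never increases. Starting from the indicator of $i$, and using $(5/8)^{15\ln N}\le N^{-7}$, we obtain the first half of (13).

By Markov's inequality, the probability that $w_i>N^{-2}$ while $i$ is missing from some tree is then at most $1/N$. By (5), $\mathrm{Prob}(w_i\le N^{-2})\le e^{1/N}g(N)$. The fixed point equation for $g$ gives $g(2\lambda)-S\le2g(2\lambda)[g(\lambda)-S]$, and $2g(2\lambda)\le1/2$ for large $\lambda$. So $g(N)=S+O(1/N)$, which completes the proof.

To summarize, the law of [1] is much more universal than its derivation suggested. It needs neither random mating nor mixing, only that each individual has many potential children. When neighbourhoods are small it survives as an exact bound: no neutral geography of the kind considered here can bring the chance of being an ancestor below $79.68\%$.

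Several questions remain. We have measured errors through generating functions, and it would be interesting to know whether the order $\epsilon$ also holds for distribution functions. The bound (11) counts the exceptional generations without locating them, and (12) is an average over $x$, which can be dropped when all positions are equivalent. Correlated choices of the two parents and overlapping generations lie outside our hypotheses. On the other hand, the proof of (5) applies unchanged to $p$ parents, with $g_n(\lambda)=\exp[pg_{n-1}(\lambda/p)-p]$.

Recursions like (2) also describe the transmission of forces in granular packings [17]. The set of ancestors of one individual is the coalescing-branching walk of computer science, for which spectral bounds on spreading times, in the spirit of (13), are known [18]. Inequalities like (14) may provide exact mean-field bounds in these problems too.
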